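# Rotational supersonic flow in a convex duct: large data and the critical Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady full Euler equations for a polytropic gas in a semi-infinite convex duct. We prove global existence under an explicit pointwise condition on the inflow, which allows large vorticity, entropy gradients and stagnation-pressure gradients. We also determine exactly when a uniform inflow in a symmetric strictly convex duct is stable. Below an explicit critical Mach number, every small perturbation gives a global flow. At or above it, arbitrarily small smooth shear can cause gradient blow-up inside the gas. Thus the geometric hypothesis of Lai's theorem is necessary as well as sufficient. In the unstable range, for Mach numbers above $\sqrt2$, small shear of the opposite sign still gives global flows.

## 1. Introduction

### The problem

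Consider the two-dimensional steady full Euler equations with $p=s\rho^\gamma$, $\gamma>1$, in the duct
$$\Sigma=\{x\ge0,\ f_-(x)\le y\le f_+(x)\},$$
with the slip condition on the walls. We assume that $f_\pm\in C^2$, $\pm f_\pm''\ge0$, the slopes $f'_\pm$ are bounded, $f_-(0)<f_+(0)$ and $f_-'(0)\le f_+'(0)$. The wall curvature is $\kappa\ge0$. The inflow at $x=0$ is Lipschitz, is tangent to the walls at the corners, and has $\rho,p>0$ and $u>c$, where $c$ is the sound speed.

The duct is *symmetric strictly convex* if $f_\pm=\pm f$, $f'(0)=0$ and $f''>0$. A *shear inflow* has $v=0$, constant pressure, and is even in $y$.

A *global regular flow* is defined as follows. There are $x_\pm\in(0,\infty]$ such that the gas region is bounded by each wall up to $x_\pm$, and by the tangent half-line afterwards. The flow is continuous on the closed gas region and tangent to its lateral boundary. The density vanishes there exactly on the closed half-lines. Elsewhere in the gas region the flow is a locally Lipschitz supersonic solution with $u>0$. The rest of $\Sigma$ is vacuum.

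### Previous results

For potential flow, Chen and Qu [3] proved global existence for uniform inflow. Wang and Xin [13] treated nonuniform rarefactive inflow.

For the full Euler system, Lai [6] proved global existence in symmetric strictly convex ducts for small $C^1$ perturbations of a uniform state, under the following hypothesis on the unperturbed flow.

> **(i)** The Mach lines through the first interaction point of the two simple waves reach the walls, at positive density.

He also showed that vacuum appears if the wall turns by more than $2/((\gamma-1)M_w)$, where $M_w$ is the inflow Mach number at the wall. Pandey and Raja Sekhar [12] recently extended this to general equations of state, again for small perturbations and under (i). For polytropic gases, the hypotheses of [12] and the smallness constant in the arXiv version of [6] require $\gamma<3$. Neither paper treats large data or the case where (i) fails.

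### New results

Let $\theta$ be the flow angle, $M$ the Mach number and $A=\arcsin(1/M)$. Put
$$\mu=\frac{\gamma+1}2,\quad w=-\frac{\log p}{\gamma},\quad j=e^{-\mu w},\quad h=\frac{\log(1+\frac{\gamma-1}2M^2)}{\gamma-1},\quad \sigma=h-w,\quad g=\sin A\cos A.$$
The stagnation pressure is $e^{\gamma\sigma}$. The Prandtl–Meyer angle is $\nu=\int_0^h g\,dh$. Its limit at vacuum is $\nu_\infty$, and $\nu_w$ is its inflow value at a given wall.

Label the streamlines at the inlet by $\psi=\int_{f_-(0)}^y jM\cos\theta\,dy$. Multiplying $p$ and $\rho$ by a common constant preserves the equations, so we normalize to $0\le\psi\le1$. Set
$$k=d\sigma/d\psi,\qquad K=\|k\|_\infty .$$

**Theorem 1 (large data).** *Suppose that, almost everywhere on the inlet and for both signs,*
$$\frac{\theta_\psi\pm g\,w_\psi}{1\pm\tan\theta\tan A}\ \ge\ 3KA. \tag{1.1}$$
*Then there is a unique global regular flow. Vacuum appears on any wall that turns by more than $\nu_\infty-\nu_w$.*

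For example, take constant pressure and $\theta=\theta_0(2\psi-1)$ with $0<\theta_0<\pi/2$. Then (1.1) holds if $3KA\le\theta_0$ and $A<\pi/2-\theta_0$. So any Lipschitz profile $\sigma(\psi)-\sigma(0)$, however large, is admissible at sufficiently high Mach number. The density profile is arbitrary.

A *ray* is a Mach line issuing from a point of the closed inlet, continued by reflection at the walls. If $f_\pm'(0)=0$, a uniform horizontal inflow satisfies (1.1). Consider the following condition on the resulting flow.

> **(R)** Every ray meets a wall at a point where $x>0$, $\rho>0$ and $\kappa>0$.

**Theorem 2 (stability).** *Let $f'_\pm(0)=0$, and suppose that the flow with uniform inflow $(p_0,M_0)$ satisfies (R). If the inflow quantity*
$$\epsilon=\|(\log(p/p_0),\ \theta,\ M-M_0)\|_{W^{1,\infty}}$$
*is sufficiently small, there is a unique global regular flow. Vacuum appears on any wall that turns by more than $\nu_\infty-\nu_w+C\epsilon$.*

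In a symmetric strictly convex duct, (i) implies (R); see Section 6. Moreover,
$$\nu_\infty-\nu_w=\int_{M_w}^\infty\frac{\sqrt{m^2-1}\,dm}{m(1+\frac{\gamma-1}2m^2)}<\frac2{(\gamma-1)M_w}.$$
So Theorem 2 contains Lai's theorem and lowers its vacuum threshold. It allows every $\gamma>1$, asymmetric walls, flat wall segments and arbitrary density profiles.

For the remaining theorems the duct is symmetric strictly convex. Let $\Theta(l)$ be the turning angle of the wall at arclength $l$. Let $p(l),A(l)$ be the Prandtl–Meyer wall values, defined by $\nu=\nu_0+\Theta(l)$ at fixed $\sigma$. They exist on a maximal interval $0\le l<l_*\le\infty$. Define
$$d_*(M_0)=\frac{\tan A_0}{2}\int_0^{l_*}\left(\frac{p(l)\sin2A_0}{p_0\sin2A(l)}\right)^{1/2}dl,\qquad M_*=\inf\{M_0>1:\ d_*(M_0)\le f(0)\}. \tag{1.2}$$

**Theorem 3 (sharp threshold).** *We have $1<M_*<\infty$, and the following are equivalent:*

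1. *$M_0<M_*$;*
2. *condition (i) holds;*
3. *every shear inflow sufficiently $C^1$-close to the uniform inflow has a global regular flow.*

*If $M_0\ge M_*$, there are isentropic shear inflows, arbitrarily $C^\infty$-close to the uniform one, for which the gradient blows up inside the gas.*

**Theorem 4 (the sign of the shear).** *Consider a shear inflow with Mach profile $M(y)$.*

*(a) Suppose that $M$ is nonincreasing in $|y|$, that $M_w>\sqrt2$, and that the wall turns by more than $\nu_\infty-\nu_w$. The last condition is automatic if $M_w>M_*$. Let $x_*$ be the point where the turning equals $\nu_\infty-\nu_w$, and let $\kappa_0=\min_{[0,x_*]}\kappa$. If*
$$3\left\|\frac{M'}{1+\frac{\gamma-1}2M^2}\right\|_\infty\left(\frac1{\kappa_0}+\mu\int_{-f(0)}^{f(0)}M\,dy\right)\le1, \tag{1.3}$$
*there is a unique global regular flow.*

*(b) Suppose that $M\in C^1$ equals $M_0$ for $|y|\ge y_1$, where $0<y_1<f(0)-d_*(M_0)$. Suppose that $(M_0^2-2)M'>0$ on some interval $(y_1-\delta,y_1)$. Then the pressure gradient blows up at a finite point away from the walls, along a sequence on which the state stays away from vacuum and from the sonic state. No global regular flow exists, even if curved vacuum boundaries are allowed.*

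In particular, let $M_0>\max(M_*,\sqrt2)$ and let $\zeta$ be a narrow even bump function, strictly decreasing in $|y|$ on its support. For small $\epsilon>0$, the profile $M_0+\epsilon\zeta$ gives a global flow, while $M_0-\epsilon\zeta$ gives blow-up.

For $C^1$ inflow, all the global flows above are piecewise $C^1$. Weak discontinuities occur only on the two rays from the corners.

**Sources of ideas.** The reduction to stagnation pressure is the Munk–Prim principle [11]. We use characteristic decompositions [8], pressure derivatives as a measure of rarefaction [2], Lax's integrating factor [7] and maximal developments [4]. Dominating the rotational terms by a rarefaction barrier, and finding the vacuum boundary as a limit of Mach lines, follow [6]. Condition (R) is modelled on geometric control [1]. The blow-up mechanism is related to the behaviour of compression near vacuum in [10].

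## 2. The equations

Write $t=\cos^2A$, $\chi=\cos2A$, $a=\mu-t>0$ and $E=(e^h\cot A)^{1/2}$. As functions of $h$,
$$A'=-a\tan A,\qquad g'/g=-a\chi/t,\qquad E'/E=\mu/(2t). \tag{2.1}$$

Let $\partial_0,\partial_n$ be the unit derivatives along the velocity and its left normal. The Mach lines $C_\pm$ are the integral curves of $\partial_\pm=\cos A\,\partial_0\pm\sin A\,\partial_n$. Both $s$ and $\sigma$ are constant on streamlines. The remaining Euler equations are
$$\sin^{-2}\!A\ \partial_0\theta=\partial_nw,\qquad \cos^2\!A\ \partial_0w=\partial_n\theta. \tag{2.2}$$

Extend $\psi$ as a constant on streamlines. Since $j/(\rho c)$ depends only on $s$, conservation of mass gives $\partial_n\psi=j/\sin A$. Use coordinates $(x,\psi)\in\mathbb S=[0,\infty)\times[0,1]$, and put
$$\alpha_\pm=\theta\pm A,\qquad D_\pm=j^{-1}\partial_\pm=\pm\partial_\psi+j^{-1}\cos\alpha_\pm\,\partial_x .$$
The problem becomes
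$$D_\pm\theta=\pm gD_\pm w,\qquad h=w+\sigma(\psi), \tag{2.3}$$
with $\theta=\arctan f_-'$ at $\psi=0$ and $\theta=\arctan f_+'$ at $\psi=1$.

A *solution* of (2.3) is locally Lipschitz, has $h>0$ and $|\theta|<\pi/2$, and satisfies the inlet and wall conditions. The physical flow is recovered by transporting $s$ and integrating
$$dy=\tan\theta\,dx+\frac{\sin A}{j\cos\theta}\,d\psi. \tag{2.4}$$
This form is closed by the second equation in (2.2).

Our main variables are
$$P=D_+\theta=gD_+w,\qquad Q=-D_-\theta=gD_-w.$$
At the inlet they are the two left sides of (1.1). Using $2\cos A\,\partial_0=j(D_++D_-)$, we obtain
$$\begin{gathered}D_+h=P/g+k,\qquad D_-h=Q/g-k,\qquad D_\pm(\theta\mp\nu)=-gk,\\ \partial_0(\nu+\theta)=jP/\cos A,\qquad\partial_0(\nu-\theta)=jQ/\cos A.\end{gathered} \tag{2.5}$$
The wall conditions give
$$Q=P+\frac{2\kappa\cos A}{j}\quad(\psi=0),\qquad P=Q+\frac{2\kappa\cos A}{j}\quad(\psi=1). \tag{2.6}$$

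**Lemma 1.** *$P$ is locally Lipschitz along almost every $C_-$ line, $Q$ is locally Lipschitz along almost every $C_+$ line, and*
$$\begin{aligned}2t\,D_-P&=\frac\mu gP(Q-P)+ak\,[\chi Q+(2\chi-1)P],\\ 2t\,D_+Q&=\frac\mu gQ(P-Q)-ak\,[\chi P+(2\chi-1)Q].\end{aligned} \tag{2.7}$$

*Proof.* The fields $D_\pm$ are Lipschitz and transversal. So there are local bi-Lipschitz coordinates $(\xi,\eta)$ with $\partial_\xi=\psi_\xi D_+$, $\partial_\eta=-\psi_\eta D_-$ and $n:=-\psi_\xi\psi_\eta>0$.

If Lipschitz functions satisfy $\Phi_\xi=b_+\Psi_\xi$ and $\Phi_\eta=b_-\Psi_\eta$, cross-differentiation in $H^{-1}_{\rm loc}$ gives
$$(b_+-b_-)\Psi_{\xi\eta}=(b_-)_\xi\Psi_\eta-(b_+)_\eta\Psi_\xi .$$
Apply this to $(\Phi,\Psi)=(w,\theta)$ with $b_\pm=\pm1/g$. Apply it also to $(x+iy,\psi)$ with $b_\pm=\pm e^{i\alpha_\pm}/j$, multiplying by $e^{-i\theta}$ and taking real parts. By (2.1) and (2.5),
$$D_-\alpha_+=-\mu Q/t+ak\tan A,\qquad D_+\alpha_-=\mu P/t+ak\tan A.$$
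The two identities therefore read
$$\frac{2\theta_{\xi\eta}}n=P\,D_-\log g-Q\,D_+\log g=\frac{a\chi k}{t}(P+Q),$$
$$\frac{2\psi_{\xi\eta}}n=-\frac{\mu(Q-P)}g+\tan A\,(D_-\alpha_++D_+\alpha_-)=-\frac{\mu(Q-P)}{gt}+2ak\tan^2A.$$
In particular, both mixed derivatives are bounded. Since $P=\theta_\xi/\psi_\xi$ and $Q=\theta_\eta/\psi_\eta$,
$$nD_-P=\theta_{\xi\eta}-P\psi_{\xi\eta},\qquad nD_+Q=-\theta_{\xi\eta}+Q\psi_{\xi\eta}.$$
This gives (2.7). ∎

The bounded mixed derivatives also justify the almost-everywhere traces of $P,Q$ on the inlet, the walls and the streamlines.

They give the piecewise regularity as well. For $C^1$ inflow, $k$ is continuous. The equation for $P$ is then an ODE in $\eta$ whose bounded coefficients are continuous in $\xi$ for almost every $\eta$. By dominated convergence and Gronwall's inequality, continuity of $P$, one-sided or two-sided, propagates along $C_-$ lines. The same holds for $Q$ along $C_+$ lines, and (2.6) passes continuity through reflections. Jumps can therefore occur only on the corner rays.

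## 3. The maximal development

The coordinate $x$ need not increase along Mach lines, so we do not use it as a global time.

**Local theory.** Since $\cos\alpha_++\cos\alpha_->0$, near each point and state there is a linear function $\tau=x-\lambda\psi$ with $D_\pm\tau>0$. At the inlet we take $\tau=x$. In the coordinates $(\tau,\psi)$, system (2.3) is strictly hyperbolic with speeds of opposite signs, and the wall condition determines the reflected wave.

We use the following classical fact. Lipschitz data on a segment $\tau=\text{const}$, satisfying the wall condition if the segment ends on a wall, give a local Lipschitz solution in the domain of determinacy. Its lifespan is bounded below in terms of a compact set containing the states and the Lipschitz norms of the data, $\sigma$ and the wall angle.

For compatible $C^1$ data this is the local theory in [9]. The Lipschitz case follows by smoothing and the Arzelà–Ascoli theorem, since (2.6)–(2.7) give uniform short-time gradient bounds. Uniqueness in backward Mach cones follows from the $L^2$ estimate for the symmetric system (2.2). The wall term vanishes because both solutions have the same $\theta$ there.

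**Developments.** "Upstream" means smaller $x$ at the same $\psi$. A *development* is a solution on a relatively open set $\Omega\subset\mathbb S$ such that, for each $z\in\Omega$:

- all points upstream of $z$ lie in $\Omega$;
- both backward Mach lines from $z$ reach $\partial\mathbb S$ within $\Omega$.

Let $J(z)$ consist of these two arcs and everything upstream of them. It is compact and depends continuously on $z$. Lines of one family do not cross, and backward lines of the other family cross the arcs inwards. Hence $z'\in J(z)$ implies $J(z')\subset J(z)$, and this relation is a partial order. By compactness and Zorn's lemma, every nonempty relatively closed subset has a minimal point. A *past set* is a relatively open subset that contains $J(z)$ whenever it contains $z$.

Two developments agree on their overlap. Otherwise, choose a point $z$ in the support of their difference that is minimal for the sets $J_1\cap J_2$. The solutions agree near $(J_1(z)\cap J_2(z))\setminus\{z\}$, so the two cones coincide. Local uniqueness then gives agreement near $z$, a contradiction.

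From now on, $\Omega$ denotes the union of all developments. It contains the inlet. Any global regular flow agrees with this solution on $\Omega$. Indeed, at a minimal point of disagreement that flow has positive pressure by continuity, so local uniqueness applies. This argument does not use the shape of the vacuum boundary.

**Lemma 2 (comparison).** *On a past set, let $F,G\ge0$ be locally bounded. Let $F$ be locally Lipschitz along almost every $C_-$ line, and $G$ along almost every $C_+$ line. Suppose that both vanish at the inlet, that $G\le F$ at $\psi=0$, that $F\le G$ at $\psi=1$, and that locally*
$$D_-F\le C(F+G),\qquad D_+G\le C(F+G).$$
*Then $F=G=0$.*

*Proof.* Let $z$ be a minimal point of the essential support. Take a small backward cone with vertex slightly downstream of $z$, whose base lies on the inlet or outside the support. Let $N(\tau)$ be the essential supremum of $\max(F,G)$ in this cone up to time $\tau$. Integration along reflected Mach lines gives $N(\tau)\le C\int^\tau N$. Thus $N=0$, a contradiction. ∎

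We apply Lemma 2 to the distances of $P,Q$, or multiples of them, from prescribed intervals. The equations are polynomial in $P,Q$ with locally bounded coefficients. So the differential inequalities follow from the usual *barrier check*: when one variable is at an endpoint and the other lies in its own interval, the derivative does not point outwards.

**Lemma 3 (continuation).** *Let $z_n\in\Omega$ converge in $\mathbb S$, with $J(z_n)$ increasing, and let $I$ be the closure of $\bigcup J(z_n)$. Suppose that, for one constant $L$, every point of $I\cap\Omega$ has a neighbourhood on which*
$$x,\quad h,\quad 1/h,\quad|\tan\theta|,\quad|\nabla w|,\quad|\nabla\theta|\ \le L.$$
*Then $I\subset\Omega$.*

*Proof.* The set $I$ is the compact region upstream of a Lipschitz graph. The solution extends to it as a Lipschitz function, so $J(z)\subset I$ is defined for all $z\in I$. Suppose that $z$ is minimal in $I\setminus\Omega$. Then $J(z)\setminus\{z\}\subset\Omega$.

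For small $\delta$, the local section of $J(z)$ at time $\tau(z)-\delta$ is a compact segment in $\Omega$. The assumed bounds hold on a slightly longer segment $B\subset\Omega$. The lifespan of the local solution with data on $B$ is bounded below independently of $\delta$. For small $\delta$, its domain of determinacy therefore contains a neighbourhood of $z$. Joining this domain to the past of $B$ gives a development containing $z$, a contradiction. ∎

## 4. Rarefactive flows are global

**Proposition 4.** *If $P,Q\ge0$ outside a compact set $Z\subset\Omega$, then the maximal development is a global regular flow, and it is the only one.*

*Proof.* Enlarge $Z$ to a finite union of sets $J(z)$ containing the inlet. Outside $Z$, the function $w$ is nondecreasing along Mach lines and streamlines. Also, $\theta$ is nondecreasing along $C_+$ and nonincreasing along $C_-$. Tracing these curves back to $Z$ or to a wall gives uniform bounds
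$$h\ge h_1>0,\qquad|\theta|\le\theta_1<\pi/2.$$
Choose $W>\max_Zw$ such that $A\le(\pi/2-\theta_1)/2$ wherever $w\ge W$. Then
$$\partial_\pm x\ge c_1>0\ \text{ where }w\ge W,\qquad D_\pm x\ge-e^{\mu W}\ \text{ everywhere}. \tag{4.1}$$

*Step 1: an upper bound.* Let $\Omega_N$ be the past set of points $z$ such that $x<N$ on $J(z)$ and $w<N$ on the wall part of $J(z)$. Put $U=\partial_+w=jP/g$ and $V=\partial_-w=jQ/g$. From (2.1), (2.5) and (2.7),
$$2t\,\partial_-U=-\mu U^2+\chi(\mu-1-\chi)UV+akj(\chi V-U). \tag{4.2}$$
The equation for $\partial_+V$ follows by exchanging $U,V$ and replacing $k$ by $-k$. Note that $\chi(\mu-1-\chi)\le\mu-1$ and that $j$ is bounded.

The jumps of $U,V$ at reflections equal $2\kappa/\sin A$. On $\Omega_N$ they are at most some constant $\Lambda$. Hence the barriers
$$U\le L-\Lambda(1-\psi),\qquad V\le L-\Lambda\psi$$
satisfy the wall conditions of Lemma 2. For large $L$ they hold near $Z$. Outside $Z$ we have $U,V\ge0$, so at contact with the first barrier
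$$2t\,\partial_-\big(U+\Lambda(1-\psi)\big)\le-\mu(L-\Lambda)^2+(\mu-1)L^2+C(L+\Lambda)<0$$
for large $L$. The second barrier is symmetric.

Thus $U,V$ are bounded on $\Omega_N$. Since $w_x=(U+V)/(2\cos A\cos\theta)$, so is $w$. All the quantities in Lemma 3 are therefore bounded on $\Omega_N$.

*Step 2: interior streamlines are complete.* Suppose that $[0,x_0)\times\{\psi_0\}\subset\Omega$ with $x_0<\infty$ and $0<\psi_0<1$. By (4.1), we have $x\le x_0+e^{\mu W}$ on the pasts of these points.

Suppose that the backward $C_+$ line from one of them meets the lower wall at a point $b$ with $w(b)\ge W$. Then $w\ge w(b)$ on this arc. Since $\partial_+\psi=j$, (4.1) gives
$$x_0\ge c_1\psi_0e^{\mu w(b)}.$$
This bounds $w(b)$, and hence $w$ on the wall upstream of $b$. The upper wall is treated in the same way.

Apply Lemma 3 to points increasing to $(x_0,\psi_0)$. We have shown that $I\cap\Omega\subset\Omega_N$ for some $N$, so $(x_0,\psi_0)\in\Omega$.

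The same argument works on a wall if $w$ stays bounded along it. Hence $\Omega$ contains all of $\{0<\psi<1\}$, and each wall up to some $x_\pm\le\infty$. If $x_\pm$ is finite, then $w\to\infty$ along the wall as $x\uparrow x_\pm$.

*Step 3: the vacuum boundary.* Suppose that $x_-<\infty$, and let $\Gamma_b$ be the forward $C_+$ line from $(b,0)$, with $b\uparrow x_-$. On it $w\ge w(b,0)\to\infty$. Thus $A\to0$ uniformly, and the oscillation of $\theta$ is at most
$$\int_{w(b,0)}^\infty\sin A(w+\min\sigma)\,dw\longrightarrow0.$$
Also $\psi\le c_1^{-1}(x-b)\,j(b,0)$ on $\Gamma_b$. So for any fixed $R$, these lines eventually reach $x=R$, and their physical images converge to the tangent half-line at $x_-$.

Every point between $\Gamma_b$ and $\psi=0$ lies on some $\Gamma_{b'}$ with $b\le b'<x_-$, as its backward $C_+$ line shows. Therefore $p$, $\theta$ and $y$ extend continuously to $[x_-,\infty)\times\{0\}$. There $p=0$, the image is the tangent half-line, and the velocity is tangent to it. The speed extends by Bernoulli's law. The upper wall is identical.

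Since $y_\psi>0$ in the interior by (2.4), we obtain a global regular flow. Uniqueness was shown in Section 3. ∎

### Proof of Theorem 1

We show that the region
$$P\ge b,\qquad Q\ge b,\qquad b:=3KA \tag{4.3}$$
is invariant. The inlet condition is (1.1), and the wall conditions follow from (2.6).

Since $D_-A=-(a/t)(Q-kg)$,
$$2t\,D_-(P-b)=\frac\mu gP(Q-P)+ak[\chi Q+(2\chi-1)P]+6Ka(Q-kg).$$
Suppose that $P=b\le Q$. The first term is nonnegative. The second is at least $-4aKQ$. Since $|k|g\le KA\le Q/3$, the third is at least $4aKQ$. The check for $Q$ is symmetric.

Lemma 2 gives (4.3), and Proposition 4 gives the global flow. By (2.5), $\nu-\nu_w$ is at least the turning angle along a wetted wall. As $\nu<\nu_\infty$ there, the vacuum criterion follows. ∎

## 5. Proof of Theorem 2

Bars denote the flow with uniform inflow. It is irrotational. Let $\varphi$ be its velocity potential, vanishing at the inlet, and put
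$$T=\varphi+\bar w-\bar w|_{x=0}.$$
By Proposition 4, the sublevel sets of $T$ are compact subsets of $\bar\Omega$, the maximal development of this flow. On each of them, $T$ is Lipschitz and increases at a uniformly positive rate along streamlines and Mach lines.

Rays depend continuously on their starting points, since Mach lines are transversal to the walls. By (R) and compactness, there are $T_0,\kappa_1>0$ such that every unperturbed ray is reflected at a point with $T<T_0-1$ and $\kappa>2\kappa_1$. Put $Z=\{T\le T_0+1\}$.

Fix $\delta>0$ so that states within $\delta$ of $(\bar w,\bar\theta,\bar\sigma)$ on $Z$ lie in a compact set of admissible states, and $D_\pm T\ge c_1>0$ along their Mach lines. Rays in $Z$ then have bounded length and a bounded number of reflections.

For the perturbed inflow, $K\le C\epsilon$. Let $\tau_*\le T_0+1$ be the supremum of the levels $\tau$ such that $\{T\le\tau\}\subset\Omega$ and the deviation there is at most $\delta$. We first work on the past set $\{T<\tau_*\}$.

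*The state.* Let $e_\pm=(\theta\mp\nu)-(\bar\theta\mp\bar\nu)$. By (2.5) and the Lipschitz bound for the unperturbed flow,
$$|D_\pm e_\pm|\le C(\epsilon+|e_+|+|e_-|).$$
On the walls, $e_+=-e_-$. Gronwall's inequality in $T$ shows that the deviation is $O(\epsilon)$.

*The gradient.* Put $\hat P=P/E$ and $\hat Q=Q/E$. Equations (2.1) and (2.7) give
$$D_-\hat P=-B\hat P^2+O(\epsilon)(|\hat P|+|\hat Q|),\qquad D_+\hat Q=-B\hat Q^2+O(\epsilon)(|\hat P|+|\hat Q|), \tag{5.1}$$
where $B=\mu E/(2gt)$ lies between positive constants. The inlet values are $O(\epsilon)$, and the jumps at reflections lie in a fixed interval $[0,\Lambda]$. We use the barriers
$$-\epsilon L_1(1+T)\le\hat P\le L-\Lambda(1-\psi),\qquad-\epsilon L_1(1+T)\le\hat Q\le L-\Lambda\psi. \tag{5.2}$$
Choose $L>\Lambda$ with $B(L-\Lambda)^2>\Lambda+1$. This verifies the upper barriers for small $\epsilon$. At a lower barrier, the inward derivative is at least
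$$c_1\epsilon L_1-C\epsilon L-C\epsilon^2L_1^2 .$$
This is positive if we take $L_1$ large and then $\epsilon$ small. Lemma 2 proves (5.2).

By Lemma 3, applied along streamlines, $\{T\le\tau_*\}\subset\Omega$. The deviation is $O(\epsilon)<\delta$, so $\tau_*=T_0+1$.

*Entry into the invariant region.* As $\epsilon\to0$, the perturbed rays converge uniformly to the unperturbed ones. So each is reflected at a point with $T<T_0$ and $\kappa>\kappa_1$.

Let $Y$ denote $\hat P$ on the $C_-$ pieces of a ray and $\hat Q$ on its $C_+$ pieces. Just after that reflection, (2.6) and (5.2) give $Y\ge c_2>0$. Afterwards $Y'\ge-CY^2-C\epsilon$ over a bounded length, and further reflections only increase $Y$. Hence
$$P,Q\ge c_3>0\quad\text{on }\{T_0\le T\le T_0+1\},$$
with $c_3$ independent of small $\epsilon$. In particular, (4.3) holds on this band.

Apply Lemma 2 to $(3KA-P)^+$ and $(3KA-Q)^+$, redefined as zero on $\{T\le T_0\}$. The barrier check of Theorem 1 shows that (4.3) holds on $\Omega\setminus Z$. Proposition 4 gives the global flow.

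Finally, $P,Q\ge-C\epsilon$ on $Z$. So (2.5) shows that $\nu-\nu_w$ is at least the turning angle minus $C\epsilon$, which gives the vacuum criterion. ∎

## 6. The critical depth

From now on the duct is symmetric strictly convex. In the lower simple wave [5], the state $\theta=-\Theta(l)$, $\nu=\nu_0+\Theta(l)$ is constant on the line
$$x=x_w(l)+\psi\,j^{-1}\cos\alpha_+ ,$$
where $x_w(l)$ is the abscissa of the wall point. With dots denoting $d/dl$,
$$\dot x_w=\cos\theta,\qquad\dot\alpha_+=-\mu\dot h\tan A,\qquad\frac d{dl}\frac{\cos\alpha_+}{j}=\frac{\mu\dot h\cos\theta}{j\cos A}>0.$$
So these lines do not cross. On a $C_-$ line, $dx=-j^{-1}\cos\alpha_-\,d\psi$, and hence
$$\dot\psi=-\frac j{2\cos A}-\frac{\mu\dot h}{2t}\psi,\qquad\text{that is,}\qquad\frac{d(E\psi)}{dl}=-\frac{Ej}{2\cos A}. \tag{6.1}$$
In the wave, $P=0$ and $Q=-\kappa/\dot\psi>0$.

The streamline at inlet distance $d$ from the wall has $\psi=j_0d/\sin A_0$. Also, $Ej/\cos A$ is a constant multiple of $H=e^{-\gamma h/2}g^{-1/2}$. Integrating (6.1) gives the meaning of (1.2):

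> The $C_-$ line entering the wave on this streamline reaches the wall at positive density if and only if $d<d_*(M_0)$.

Thus (i) is equivalent to $f(0)<d_*(M_0)$. In that case every Mach line from the inlet reaches a wall. A line reflected at once at a corner continues as the other Mach line from that corner. So (R) holds.

**Lemma 5.** *The function $d_*$ is nonincreasing and right-continuous, and is strictly decreasing where finite. It tends to $\infty$ as $M_0\downarrow1$ and to $0$ as $M_0\to\infty$.*

*Proof.* From (2.1),
$$\frac{d\log H}{d\nu}=-\frac{\mu-2g^2}{2gt}<0,\qquad\frac{d\log\tan A}{d\nu}=-\frac a{gt}.$$
Up to the factor $1/2$, the integrand in (1.2) is $\tan A_0\,H(\nu_0+\Theta)/H(\nu_0)$. It extends continuously by zero for $\nu_0+\Theta\ge\nu_\infty$. Its logarithmic derivative with respect to $\nu_0$ is
$$\frac{2t_0^2-\mu}{2g_0t_0}-\frac{\mu-2g^2}{2gt}.$$
This is negative if $2t_0^2\le\mu$. Otherwise $t\ge t_0>1/2$, so $g\le g_0$, and negativity follows from
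$$\frac{2t_0^2-\mu}{t_0}<2t-\frac1t\le2t+\frac1t-2<\frac{\mu-2g^2}{t}.$$
Monotone convergence gives right-continuity.

As $M_0\downarrow1$, we have $\tan A_0/H(\nu_0)\to\infty$, so $d_*\to\infty$ by Fatou's lemma. As $M_0\to\infty$, we have $d_*\le\frac12l_*\tan A_0\to0$. ∎

Consequently $1<M_*<\infty$, and (i) holds exactly when $M_0<M_*$.

If $d_*(M_0)<\infty$, then $h\to\infty$ as $l\uparrow l_*$. Otherwise $l_*=\infty$ and the integrand would be bounded below. Applying this at $M_*$ shows that the turning hypothesis in Theorem 4(a) is automatic for $M_w>M_*$.

## 7. Proof of Theorem 4(a)

By uniqueness, the maximal development is symmetric. Let $\Omega^-$ be the past set of points whose backward $C_-$ line ends on the inlet at $\psi<1$. Let $\Omega^+$ be its mirror image. On $\Omega^-\cap\Omega^+$ the flow is the incoming parallel flow, so $P=Q=0$.

Put $S=\Omega^-\setminus\Omega^+$. By symmetry, $S$ does not meet the axis. Each of its points is joined to the lower wall by a $C_+$ arc in $S$. Hence $\psi<1/2$ and $k\ge0$ on $S$.

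Let $j_0$ be the inlet value of $j$, and define
$$\beta(\psi)=(j_0/\kappa_0+2\mu\psi)^{-1}.$$
We have $j_0\int M\,dy=1$ and $j_0k=M'/(1+\frac{\gamma-1}2M^2)$. So (1.3) says that $\beta\ge3K$ on $[0,1/2]$. We claim that
$$P\ge0,\qquad Q\ge A\beta\qquad\text{on }S. \tag{7.1}$$

First restrict to the past set $\Omega'$ of points $z\in\Omega^-$ such that $A<\pi/4$ and $j<\frac32j_0$ on $J(z)$, and $x<x_*$ on its wall part. Apply Lemma 2 with $F=(-P)^+$ and $G=(A\beta-Q)^+\mathbf 1_S$. The indicator is constant along $C_+$ lines in $\Omega^-$.

The wall condition holds because $2\kappa\cos A/j\ge A\kappa_0/j_0$. At $P=0$ and $Q\ge A\beta$,
$$2tD_-P=ak\chi Q\ge0 .$$
At $Q=A\beta$ and $P\ge0$,
$$2tD_+(Q-A\beta)=\Big(\frac{\mu A\beta}g-ak\chi+2a\beta\Big)P+ak\beta\,[2g-(2\chi-1)A]+\mu A\beta^2\Big(4t-\frac Ag\Big).$$
All three terms are nonnegative, since $0\le k\le\beta/3$ and $A/g\le\pi/2<2\le4t$. This proves (7.1) on $S\cap\Omega'$.

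It follows that $w$ is nondecreasing along streamlines in $\Omega'$, and that $\nu\ge\nu_w+\Theta$ on its wall part. On the closure of $\Omega'$ in $\Omega^-$ we therefore have
$$A\le\arcsin(1/M_w)<\pi/4,\qquad j\le j_0,$$
and $x<x_*$ on the wall. So $\Omega'$ is open and closed along each streamline of $\Omega^-$. Hence $\Omega'=\Omega^-$, and (7.1) follows.

Now apply Lemma 2 on $\Omega$ with
$$F=(3KA-P)^+\mathbf 1_{\Omega\setminus\Omega^-},\qquad G=(3KA-Q)^+\mathbf 1_{\Omega\setminus\Omega^+}.$$
Each indicator is constant along the relevant Mach lines. By (7.1) and its mirror image, both functions vanish on $\Omega^-\cup\Omega^+$. Elsewhere, the checks in the proof of Theorem 1 apply. Thus $P,Q\ge0$ throughout $\Omega$, and Proposition 4 completes the proof. ∎

## 8. Proofs of Theorems 4(b) and 3

Let $\psi_1<1/2$ label the streamline from $y=-y_1$. Then $k=0$ for $\psi\le\psi_1$. Let $z_1$ be the point where this streamline meets the leading $C_+$ line from the lower corner.

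*Step 1: an unperturbed line that escapes to infinity.* Let $\Gamma_1$ be the $C_-$ curve through $z_1$, traced backwards in the parallel flow and forwards in the simple wave of Section 6.

Since $f(0)-y_1>d_*$, equation (6.1) shows that $E\psi$ stays between positive constants on the forward part. As $l\uparrow l_*$, we have $E\to\infty$ and $Ej\to0$. Also $\cos\alpha_+$ is bounded below, since $-\Theta(\infty)<\alpha_+\le A_0$. Hence
$$\psi\to0,\qquad x\ge\psi\,j^{-1}\cos\alpha_+\to\infty\qquad\text{on }\Gamma_1 .$$

Let $\Omega_1$ be the region strictly upstream of $\Gamma_1$, including the wall part $l<l_*$. On it the parallel flow and the simple wave form a development, so $\Omega_1\subset\Omega$. The parallel flow upstream of both leading Mach lines is also a development. Lemma 3 now gives $z_1\in\Omega$.

*Step 2: the shear creates compression.* Behind the leading $C_+$ line and near $z_1$, the function $Q$ is bounded below by a positive constant. Indeed, this holds in the simple wave, and $Q$ is uniformly Lipschitz along $C_+$ lines near $z_1$.

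Since $\chi=1-2/M^2$, the hypothesis gives $k\chi<0$ near $z_1$ for $\psi>\psi_1$. A $C_-$ line just downstream of $\Gamma_1$ crosses the leading line with $P=0$. From there until it reaches $\psi=\psi_1$,
$$D_-P=O(1)\,P+\frac{ak\chi}{2t}Q,$$
and the last term is negative. Thus $P<0$ almost everywhere on the streamline $\psi=\psi_1$ just downstream of $z_1$.

By (2.5), $r=\theta+\nu$ is strictly decreasing on a segment $[z_1,z_2]$ of that streamline. Choose $z_2$ so close to $z_1$ that $\eta=r(z_1)-r(z_2)>0$ satisfies
$$\eta<\nu_0,\qquad\Theta(\infty)+\eta<\pi/2 .$$

*Step 3: breakdown.* Let $\Gamma_2$ be the maximal forward $C_-$ line from $z_2$ in $\Omega$, and let $I$ be the closure of $\bigcup_{\zeta\in\Gamma_2}J(\zeta)$.

Consider a point $z$ of this union with $\psi\le\psi_1$ and $z\notin\Omega_1$. Its backward $C_-$ line meets $[z_1,z_2]$. Its backward $C_+$ line meets $\Gamma_1$ at a point $z'$, because $\Gamma_1$ goes to infinity as $\psi\to0$. Since $k=0$ here, (2.5) gives
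$$\nu(z')-\nu(z)=\theta(z')-\theta(z)=\tfrac12\big(r(z_1)-r(z)\big)\in[0,\eta/2]. \tag{8.1}$$

In particular, $\nu\le\nu_\infty-\eta/2$ on $\Gamma_2$. So $j$ is bounded below on $\Gamma_2$, and $|dx/d\psi|$ is bounded there. Hence $\Gamma_2$ converges to a finite point $z_0$. It cannot cross $\Gamma_1$, so $\psi(z_0)>0$. By maximality, $z_0\notin\Omega$.

By (8.1), $|\theta|$ stays uniformly below $\pi/2$ and $\nu\ge\nu_0/2$ at the points $z$ considered. As in (4.1), this gives $D_+x\ge-C$ on the arcs from $z'$ to $z$. The points $z'$ therefore range over a bounded arc of $\Gamma_1$.

It follows that $I$ is bounded and meets the walls only in a compact subset of $\Omega_1$. By (8.1), the quantities $h$, $1/h$ and $\tan\theta$ are bounded on $I\cap\Omega$.

Since $I\not\subset\Omega$, Lemma 3 shows that the local Lipschitz constants are unbounded on $I\cap\Omega$. By (2.3), those of $w$, and hence of $p$, are unbounded. A blow-up sequence accumulates at a point of $I\setminus\Omega$, and such a point has $0<\psi<1$.

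A global regular flow would agree with our solution on $\Omega$ and be Lipschitz near this point. So none exists. This proves Theorem 4(b). ∎

**Proof of Theorem 3.** Section 6 proved that $1<M_*<\infty$, that statements 1 and 2 are equivalent, and that they imply (R). Theorem 2 then gives statement 3.

Conversely, let $M_0\ge M_*$. Choose $M_1>M_0$ arbitrarily close to $M_0$, with $M_1\ne\sqrt2$. By Lemma 5, $d_*(M_1)<f(0)$. Choose $0<y_1<f(0)-d_*(M_1)$, and let $\zeta(y)=\exp(-1/(y_1^2-y^2))$ for $|y|<y_1$, extended by zero. Keep $p$ and $\rho$ at their uniform values and set
$$M(y)=M_1-\epsilon\operatorname{sgn}(M_1^2-2)\,\zeta(y).$$
For every small $\epsilon>0$, this isentropic shear inflow satisfies the hypotheses of Theorem 4(b). Such inflows come arbitrarily $C^\infty$-close to the uniform one, so statement 3 fails. ∎
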